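\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lead}{lead}

\title{Sharp bounds for the set mapping problems\\ of Erd\H{o}s--Hajnal and Caro}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor and for all values of the parameters, the size of the largest free set guaranteed in two extremal problems for mappings of $k$-sets, one due to Erd\H{o}s and Hajnal and the other to Caro. For large ground sets, the ratio of our upper and lower bounds tends to $1$ as $k$ grows. In particular, we settle Caro's problem from 1987.
\end{abstract}

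\section{Introduction}

Let $M$ be a set of order $m$ and let $f:\binom Mk\to\binom Ml$ satisfy $f(X)\cap X=\emptyset$ for all $X$. We write $p(m,k,l)$ for the largest $p$ such that every such $f$ admits a set $P\subset M$ of order $p$ with $f(X)\cap P=\emptyset$ for all $X\in\binom Pk$. For fixed $k$ and $l$, Erd\H{o}s and Hajnal~\cite{EH} showed that $p(m,k,l)=O((m\log m)^{1/k})$, and Spencer~\cite{S} showed that $p(m,k,l)=\Omega(m^{1/k})$. The logarithm was removed by F\"uredi~\cite{F} for $k=2$ and by Conlon, Fox and Sudakov~\cite{CFS} for $l\ge (k-1)!$. The latter authors proved that $p(n^k,k,(k-1)!)\le k^2n$ and asked whether the order of magnitude is the same for $l=1$. For recent work on related questions, see~\cite{GJS,Y}.

Our first theorem says that Spencer's argument gives the correct dependence on all three parameters and, for large $k$, even the correct constant. Let $c_k=k(k+1)^{-1-1/k}$. This sequence is increasing, with $c_2>1/3$ and $c_k=1-O(\frac{\log k}{k})$.

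\begin{theorem}\label{thm:p}
There is an absolute constant $C$ such that, for all $k\ge2$, $l\ge1$ and $m\ge k+l$,
\[
c_k\Big(\frac{k!\,m}{l}\Big)^{1/k}\le p(m,k,l)\le\Big(1+\frac{C\log k}{k}\Big)\Big(\frac{k!\,m}{l}\Big)^{1/k}+k.
\]
\end{theorem}

Thus $p(m,k,l)=(1/e+o(1))\,k\,(m/l)^{1/k}$ whenever $k$ and $(m/l)^{1/k}$ both tend to infinity. For $l=(k-1)!$, the factor $k^2$ from~\cite{CFS} is replaced by $1+o(1)$.

The second problem is due to Caro~\cite{C}. Let $q(m,k,d)$ be the largest $q$ such that every $f:\binom Mk\to\binom Mk$ with $|f(X)\cap X|\le d$ for all $X$ admits a set $P$ of order $q$ with $f(X)\not\subset P$ for all $X\in\binom Pk$. For fixed $k$ and $d$, Caro proved that $q(m,k,d)$ lies between constant multiples of $m^t$ and $(m\log m)^t$, where $t=(k-d)/(2k-d-1)$. The gap was closed for $k=2$ in~\cite[Theorem 2.2]{CFS}, where it is shown that
\begin{equation}\label{eq:two}
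q(m,2,1)=O(m^{1/2})\qquad\text{and}\qquad q(m,2,0)=O(m^{2/3}).
\end{equation}
We close it in all cases, again with an asymptotically sharp constant.

\begin{theorem}\label{thm:q}
There is an absolute constant $C$ such that, for all $k\ge2$, $0\le d<k$ and $m\ge 2k-d$,
\[
c_k\big(k!\,m^{k-d}\big)^{\frac1{2k-d-1}}\le q(m,k,d)\le\Big(1+\frac{C}{\sqrt k}\Big)\big(k!\,m^{k-d}\big)^{\frac1{2k-d-1}}+2k.
\]
\end{theorem}

In each theorem the lower bound is at least $c_kk/e$, so the two bounds are always within an absolute constant factor of one another. The lower bounds are standard and our contribution is the upper bounds. We do not determine the exact asymptotics in $m$ for fixed $k$.

In Section~\ref{sec:free}, we reduce both theorems to a single statement. In Section~\ref{sec:trees}, we describe the structure on which our mappings are defined. We obtain the order of magnitude for each fixed $k$ in Section~\ref{sec:order} and the sharp constant for large $k$ in Section~\ref{sec:constant}.

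We write $\log$ for the binary logarithm and $\ln$ for the natural one. From now on, all implied constants are absolute.

\section{Free sets and blow-ups}\label{sec:free}

Throughout, $k\ge2$, $1\le s\le k$ and $N=k+s-1$. Given $f:\binom Mk\to\binom Ms$ with $f(X)\cap X=\emptyset$ for all $X$, call $P\subset M$ \emph{free} if it contains none of the sets $X\cup f(X)$. For $m\ge k+s$, let $\alpha(m,k,s)$ be the minimum, over all such $f$ with $|M|=m$, of the order of the largest free set.

It is enough to define $f$ on some of the $k$-sets, since extending it creates no new free sets. In particular, restricting a mapping to a subset of $M$ shows that $\alpha(m,k,s)$ is nondecreasing in $m$.

\begin{theorem}\label{thm:main}
For all $m\ge k+s$,
\[
\alpha(m,k,s)\le\Big(1+O\Big(\frac{\log k\,\log 2s}{k}+k^{-k/N}\Big)\Big)(k!\,m^s)^{1/N}+N.
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:p} and~\ref{thm:q}]
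We have $q(m,k,d)=\alpha(m,k,s)$ for $s=k-d$. Indeed, in one direction we replace $f(X)$ by $s$ elements of $f(X)\setminus X$, and in the other we add $d$ elements of $X$ to $f(X)$. As $k/N>1/2$, the upper bound in Theorem~\ref{thm:q} follows.

The upper bound in Theorem~\ref{thm:p} follows from the case $s=1$ of Theorem~\ref{thm:main}, provided that $p(m,k,l)\le\alpha(m',k,1)$ for some $m'$ with $k+1\le m'\le4(k+1)m/l$. If $l\le k$, we may take $m'=m$. Otherwise, let $a=\lfloor l/(k+1)\rfloor$, split $M$ into $m'=\lceil m/a\rceil$ parts of order at most $a$ and let $f'$ be an extremal mapping for $\alpha(m',k,1)$ on the set of parts. Put into $f(X)$ every element outside $X$ whose part meets $X$. If $X$ meets $k$ different parts, also put in the part which $f'$ assigns to them. This uses at most $(k+1)a\le l$ elements, and we choose the rest arbitrarily outside $X$. Suppose that $|P|>k$ and $f(X)\cap P=\emptyset$ for all $X\in\binom Pk$. Then $P$ meets each part at most once and the parts it meets form a free set for $f'$. Since $\alpha(m',k,1)\ge k$, this gives the required inequality.

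For the lower bounds, we repeat Spencer's argument. In both problems, we seek an independent set in an $(N+1)$-uniform hypergraph with at most $lm^k/k!$ edges, where $s=1$ in the first problem and $l=1$ in the second. Let $y=(k!\,m^s/((N+1)l))^{1/N}\le m$. Keep each vertex with probability $y/m$ and delete a vertex from every surviving edge. On average, at least $y-y/(N+1)=c_N(k!\,m^s/l)^{1/N}$ vertices remain, and $c_N\ge c_k$.
\end{proof}

When $m$ is small, the usual random mapping will be good enough.

\begin{lemma}\label{lem:small}
For all $m\ge k+s$, $\alpha(m,k,s)\le(k!\,m^s\ln m)^{1/N}+N$.
\end{lemma}

\begin{proof}
Let $p=\lceil(k!\,m^s\ln m)^{1/N}\rceil+N$, where we may assume that $p\le m$. Choose the $s$-sets $f(X)\subset M\setminus X$ uniformly and independently. A given $p$-set is free with probability at most
\[
\exp\bigg(-\binom pk\binom{p-k}s\Big/\binom{m-k}s\bigg)\le\exp\Big(-\frac{p(p-N)^N}{k!\,m^s}\Big)\le m^{-p}.
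\]
Hence, some $f$ has no free $p$-set.
\end{proof}

\section{Balanced trees over finite fields}\label{sec:trees}

The construction in~\cite{CFS} recovers a point of $[n]^k$ from $k$ other points, each sharing one coordinate with it. Many images are needed because the mapping does not know which point supplies which coordinate. Starting from this idea, we replace the star by a tree and the $k$ coordinates by a much larger family of equivalence relations. Our mapping guesses at random which relations are in use, but the guess depends on only a bounded amount of information about $X$. The number of events in the union bound is then independent of $m$, so no logarithm appears.

The trees we use are balanced in the sense of Bukh and Conlon~\cite{BC}. We also need them to have small diameter.

\begin{lemma}\label{lem:tree}
There is a tree $T$ of diameter at most $h=\lfloor2\log 2s\rfloor$, consisting of $s$ inner vertices and $k$ leaves $x_1,\dots,x_k$ called terminals, such that every connected set of $b$ inner vertices is adjacent to at most $1+b(k-1)/s$ terminals.
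\end{lemma}

\begin{proof}
Arrange the inner vertices in a rooted tree of depth at most $\log s$ in which each vertex has at most two children. If $s=k$, attach one terminal to each of them.

Otherwise, $\rho=(k-1)/s\ge1$. Let $b(v)$ be the number of descendants of $v$, including $v$. Put $a(v)=\rho s+1=k$ if $v$ is the root and $a(v)=\lceil\rho b(v)\rceil$ if not. Summing over the children $w$ of $v$, we have $\sum a(w)<\rho(b(v)-1)+2\le a(v)+1$. We may therefore attach $a(v)-\sum a(w)\ge0$ terminals to $v$, so that exactly $a(v)$ terminals lie below $v$. A connected set of $b$ inner vertices is obtained from the descendants of some $v$ by removing the disjoint sets of descendants of some vertices $w_i$. It is thus adjacent to $a(v)-\sum a(w_i)\le1+\rho b$ terminals.
\end{proof}

Fix such a tree $T$ and note that it has $N$ edges. Let $e_i$ be the edge containing $x_i$. Let $T'$ be the tree with $s$ edges obtained by deleting $x_2,\dots,x_k$. We now regard both $T$ and $T'$ as rooted at $x_1$.

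For the rest of this section, assume that $k\ge3$, let $K\ge N$ be an integer and put $Q=K^{N^2}$. We call the elements of $[K]$ \emph{colors} and call an injection $J:E(T)\to[K]$ a \emph{coloring}.

\begin{lemma}\label{lem:linear}
For every prime $r\ge Q$, there are linear maps $L_1,\dots,L_K:\mathbb F_r^N\to\mathbb F_r^s$ with the following properties.
\begin{itemize}
\item[(a)] Every nonzero vector lies in the kernel of fewer than $N$ of the maps.
\item[(b)] Suppose that $J$ is a coloring and the vectors $(w_v)_{v\in V(T)}$ satisfy $L_{J(uv)}w_u=L_{J(uv)}w_v$ for every edge $uv$. If $w_{x_1}=\dots=w_{x_k}=0$, then $w_v=0$ for all $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Treat the entries of the matrices $L_j$ as variables. For (a), it suffices that the first rows of any $N$ of them have nonzero determinant. For a given $J$, property (b) concerns a system of $sN$ linear equations in $sN$ unknowns, so it also asks for a determinant to be nonzero. The product of all these determinants has degree at most $2N^2K^N<r$. It therefore takes a nonzero value over $\mathbb F_r$ unless one of the factors is the zero polynomial. So we only need to show that (b) can be satisfied for each $J$ separately.

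Identify the terminals of $T$ to a single vertex $x$ and replace every edge by $s$ parallel edges. A set of $b\ge1$ inner vertices spans at most $s(b-1)\le N(b-1)$ edges. Applying Lemma~\ref{lem:tree} to each of its components, we see that together with $x$ it spans at most $s(b+b(k-1)/s)=Nb$ edges. A theorem of Nash-Williams~\cite{NW} states that a multigraph in which every nonempty vertex set $U$ spans at most $N(|U|-1)$ edges can be partitioned into $N$ forests $F_1,\dots,F_N$. We have $s+1$ vertices and $sN$ edges, so each $F_i$ is a spanning tree. Moreover, each edge $e$ of $T$ appears in exactly $s$ of them. Let $L_{J(e)}$ be the projection onto the $s$ coordinates $i$ for which $e$ appears in $F_i$. The equations in (b) then say that the $i$th coordinate of $w_v$ is constant along $F_i$, so it is zero.
\end{proof}

Fix such maps for every prime $r\in[Q,4Q^2]$, denoting them by $L_j$ regardless of $r$. Let $\Sigma$ be the disjoint union of the corresponding spaces $\mathbb F_r^N$. We call its elements \emph{letters}. Writing $\sigma=|\Sigma|$, we have
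\begin{equation}\label{eq:sigma}
\log\sigma=O(N^3\log K).
\end{equation}
Call $n$ \emph{admissible} if $n=r_1\cdots r_t$ for some $t\ge1$ and some not necessarily distinct primes $r_i\in[Q,4Q^2]$. We allow different primes only so that admissible numbers are closely spaced.

\begin{lemma}\label{lem:round}
If $m\ge Q^N$, there is an admissible $n$ with $n^N\ge m$ and $n^s\le(1+O(1/N))m^{s/N}$.
\end{lemma}

\begin{proof}
Take a prime $r\in[Q,2Q]$ and write $m^{1/N}=r^{t-1}y$ with $Q\le y<2Q^2$. The least prime $r'\ge y$ is at most $2y$. By the prime number theorem with its classical error term, $r'/y=1+O(1/\log y)=1+O(N^{-2})$. Now take $n=r^{t-1}r'$.
\end{proof}

For admissible $n=r_1\cdots r_t$, our ground set will be
\[
M=\mathbb F_{r_1}^N\times\dots\times\mathbb F_{r_t}^N,\qquad |M|=n^N.
\]
Its points are words $u=(u_1,\dots,u_t)$ over $\Sigma$. Write $u\sim_jv$ if $L_ju_i=L_jv_i$ for every position $i$. This is an equivalence relation with at most $n^s$ classes, which we call \emph{$j$-classes}.

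For $u\ne v$, let $\dist(u,v)$ be the largest $i$ with $u_i\ne v_i$ and let $\lead(u,v)=v_i-u_i$ for this $i$. Setting $\dist(u,u)=0$, we have $\dist(u,w)\le\max\{\dist(u,v),\dist(v,w)\}$. Moreover,
\begin{equation}\label{eq:ultra}
\dist(w,u)<\dist(u,v)\quad\Longrightarrow\quad\dist(w,v)=\dist(u,v)\ \text{ and }\ \lead(w,v)=\lead(u,v).
\end{equation}
If $u\ne v$ and $u\sim_jv$, then $L_j\lead(u,v)=0$. By Lemma~\ref{lem:linear}(a), two distinct points are therefore related by $\sim_j$ for fewer than $N$ colors $j$.

A \emph{copy} of $T$ is a pair $(\phi,J)$, where $\phi:V(T)\to M$ is an injection, $J$ is a coloring and $\phi(u)\sim_{J(uv)}\phi(v)$ for every edge $uv$. Its \emph{terminal set} is $\{\phi(x_1),\dots,\phi(x_k)\}$ and its other $s$ points form its \emph{inner set}. Applying Lemma~\ref{lem:linear}(b) in each position gives the key property of the construction:
\begin{equation}\label{eq:rigid}
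\text{a copy is determined by $J$ and the sequence $\phi(x_1),\dots,\phi(x_k)$.}
\end{equation}

All of our random guesses will be made through the following observation.

\begin{lemma}\label{lem:choice}
For each $\theta$ in a finite set, let $\mu_\theta$ be a probability distribution on a finite set. Define the weight of a set $\mathcal A$ of pairs $(\theta,\gamma)$ to be $\sum_{(\theta,\gamma)\in\mathcal A}\mu_\theta(\gamma)$. If $\mathcal F$ is a family of such sets, each of weight greater than $\ln|\mathcal F|$, then one can choose a pair $(\theta,\gamma_\theta)$ for each $\theta$ so that every member of $\mathcal F$ contains a chosen pair.
\end{lemma}

\begin{proof}
Sample each $\gamma_\theta$ independently from $\mu_\theta$. A set of weight $w$ contains no chosen pair with probability at most $e^{-w}$, so the union bound applies.
\end{proof}

\section{The order of magnitude}\label{sec:order}

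In this section, we remove the logarithm for each fixed $k\ge3$. We look for copies in which each of $e_2,\dots,e_k$ is longer than the edges leading to it from $x_1$. By~\eqref{eq:ultra}, the terminal set of such a copy reveals a nonzero vector in the kernel of each of $L_{J(e_2)},\dots,L_{J(e_k)}$, which almost determines these $k-1$ colors.

\begin{proposition}\label{prop:order}
For each $k\ge3$, there are $K$ and $C_k$ such that $\alpha(n^N,k,s)\le C_kn^s$ for all $s\le k$ and all admissible $n$.
\end{proposition}

\begin{proof}
Let $K$ be even and sufficiently large in terms of $k$. A \emph{pattern} is a tuple $(b_2,\dots,b_k;J)$, where $J$ is a coloring and the $b_i$ are nonzero letters, no two equal up to sign, with $L_{J(e_i)}b_i=0$. Its \emph{signature} is the set $\{\pm b_2,\dots,\pm b_k\}$. By Lemma~\ref{lem:linear}(a), at most $(2kN)^kK^s$ patterns have any given signature $\theta$. Let $\mu_\theta$ be the uniform distribution on them.

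A \emph{profile} consists of a set $A$ of $K/2$ colors and, for each $j\in A$, a nonzero letter $\beta_j$ with $L_j\beta_j=0$. A pattern \emph{fits} this profile if $J(e)\notin A$ for all $e\in E(T')$, while $J(e_i)\in A$ and $b_i=\beta_{J(e_i)}$ for all $i\ge2$. Any letter equals $\pm\beta_j$ for fewer than $N$ colors $j$, so at least $(K/4)^N$ patterns fit each profile. Paired with their signatures, they have total weight at least
\[
\frac{(K/4)^N}{(2kN)^kK^s}\ge\frac{K^2}{4^N(2kN)^k},
\]
where we used that $N-s=k-1\ge2$. There are at most $(\sigma+1)^K$ profiles and, by~\eqref{eq:sigma}, the logarithm of this number is $O(N^3K\log K)$. Lemma~\ref{lem:choice} therefore lets us choose one pattern for each signature so that every profile is fitted by a chosen pattern.

\medskip\noindent\emph{The mapping.}
Say that a copy $(\phi,J)$ \emph{realizes} the pattern $(b_2,\dots,b_k;J)$ if the distances $\dist(\phi(x_1),\phi(x_i))$ are all distinct and $\lead(\phi(x_1),\phi(x_i))=b_i$ for $i\ge2$. We claim that each $k$-set $X$ is the terminal set of at most one copy realizing a chosen pattern.

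Indeed, if there is such a copy, then~\eqref{eq:ultra} shows that $X$ has a unique closest pair $\{u,u'\}$ and that this pair contains $\phi(x_1)$. Whichever of the two points is $\phi(x_1)$, the signature is $\{\pm\lead(u,v):v\in X\setminus\{u\}\}$. Hence, $X$ determines the chosen pattern. As our primes are odd, exactly one of $\lead(u,u')$ and $\lead(u',u)$ occurs among the $b_i$, and this identifies $\phi(x_1)$. The $b_i$ are distinct, so they identify the other terminals. The claim now follows from~\eqref{eq:rigid}. Whenever this copy exists, we let $f(X)$ be its inner set.

\medskip\noindent\emph{Assigning profiles to points.}
Let $D=N\sigma$ and $\Gamma=K\sigma^Dn^s$. We will show that no set $P$ with $|P|>\Gamma+(\sigma+1)^KsN\Gamma$ is free.

To \emph{split} a set $Z$ with at least two points is to partition it according to the letter in position $\diam Z$. This gives between $2$ and $\sigma$ parts, each of smaller diameter, and points in different parts are at distance $\diam Z$. For each color $j$, start with the partition of $P$ into $j$-classes and, for $D$ rounds, split every part which is not a singleton. Call the resulting sets \emph{$j$-cells}. There are at most $\Gamma$ cells over all colors, so all but at most $\Gamma$ points of $P$ lie in no singleton cell.

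Let $u$ be such a point and let $\delta_j(u)$ be the diameter of its $j$-cell. Taking one point separated from $u$ in each round, we find $D$ points $v\in P$ with $v\sim_ju$ whose distances from $u$ are distinct and greater than $\delta_j(u)$. Some $N$ of them have the same value of $\lead(u,v)$, which we call $\beta_j(u)$. Let $A(u)$ consist of $K/2$ colors with the largest values of $\delta_j(u)$ and put $R(u)=\min_{j\in A(u)}\delta_j(u)$. We have assigned a profile to $u$ with the following properties.
\begin{itemize}
\item[(i)] If $j\notin A(u)$, the $j$-cell of $u$ has diameter at most $R(u)$.
\item[(ii)] If $j\in A(u)$, there are $N$ points $v\in P$ with $v\sim_ju$ and $\lead(u,v)=\beta_j(u)$ whose distances from $u$ are distinct and greater than $R(u)$.
\end{itemize}
Some set $P_0$ of more than $sN\Gamma$ points have the same profile. Let $(b_2,\dots,b_k;J)$ be a chosen pattern which fits it. It remains to realize this pattern inside $P$.

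\medskip\noindent\emph{The embedding.}
Order $P_0$ so that $R$ is nondecreasing. Obtain $P_{a+1}$ from $P_a$ by deleting the last $N$ points of $P_a$ in every cell, or all of them if there are fewer. Each step deletes at most $N\Gamma$ points, so $P_s$ is nonempty. Choose $\phi(x_1)\in P_s$ and embed $T'$ from the root. A vertex $v$ at depth $a$ with parent $w$ is sent to an unused point of $P_{s-a}$ which comes after $\phi(w)$ and lies in the same $J(wv)$-cell. This is possible since there are at least $N>s$ candidates. As $R$ does not decrease along paths from the root, (i) gives
\[
\dist(\phi(x_1),\phi(y))\le R(\phi(y))\quad\text{for every inner vertex }y.
\]

Finally, take $i=2,\dots,k$ in turn, let $y$ be the neighbor of $x_i$ and apply (ii) with $u=\phi(y)$ and $j=J(e_i)$. By~\eqref{eq:ultra}, the $N$ resulting points $v$ have distinct distances from $\phi(x_1)$ and satisfy $\lead(\phi(x_1),v)=b_i$. At most $s$ of them are images of inner vertices and at most $k-2$ repeat the distance of an earlier terminal. Since $s+k-2<N$, one is left to serve as $\phi(x_i)$. The resulting copy realizes a chosen pattern, so $P$ is not free.
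\end{proof}

\section{The constant factor}\label{sec:constant}

The pigeonholing in the last section is far too wasteful to give the right constant. For large $k$, we replace it by a dichotomy. If $P$ has many pairs which are unusually close, we can again find copies whose terminal sets almost reveal $k-1$ of the colors. If not, we find a nearly optimal number of copies in which all edges have the same length, and these can be distinguished by looking at a single position.

Throughout this section, $k$ is larger than a suitable absolute constant. With $h$ as in Lemma~\ref{lem:tree}, set
\[
K=k^{10},\qquad\kappa=k^8,\qquad z=k^{13h},\qquad W=z^4,\qquad\lambda=(8\,k!\,W)^{1/N}.
\]
Since $W=k^{O(\log k)}$, we have $1\le\lambda\le k$.

\begin{proposition}\label{prop:sharp}
For every admissible $n$, $\alpha(n^N,k,s)<(\lambda+4)n^s$.
\end{proposition}

We begin by defining the mapping. Fix a linear order on $M$. For $S\subset M$, write the words in $S$, in order, as the rows of an array and keep only the columns in positions $\dist(u,v)$ for distinct $u,v\in S$. The resulting array of letters is the \emph{type} $\theta(S)$. It retains the order of these columns, but not their positions. The column in position $\dist(u,v)$ is the last one in which the rows of $u$ and $v$ differ. Hence, $\theta(S)$ determines $\lead(u,v)$ for any two rows, as well as the type of any subset of the rows.

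A \emph{guess} is a pair $(\pi,J)$, where $\pi$ is a permutation of $[k]$ and $J$ is a coloring. The \emph{record} of a copy $(\phi,J)$ with terminal set $X$ is the pair $(\theta(X),(\pi,J))$, where $\phi(x_i)$ is the $\pi(i)$th point of $X$. If $X=\{v_1<\dots<v_k\}$, we say that a guess is \emph{aligned} with $\theta(X)$ if
\[
L_{J(e_i)}\lead(v_{\pi(1)},v_{\pi(i)})=0\quad\text{for }2\le i\le k.
\]
There are at most $k!K^N$ guesses and, by Lemma~\ref{lem:linear}(a), at most $k!N^kK^s$ are aligned with a given type $\theta$. Let $\mu_\theta$ be the average of the uniform distribution on all guesses and the uniform distribution on the aligned guesses, using only the former if none are aligned. Then
\begin{equation}\label{eq:mu}
\mu_\theta(\gamma)\ge\frac1{2\,k!K^N}\ \text{ for all }\gamma,\qquad\mu_\theta(\gamma)\ge\frac1{2\,k!N^kK^s}\ \text{ for aligned }\gamma.
\end{equation}

Let $\mathcal A(S)$ be the set of records of copies contained in $S$. It is determined by $\theta(S)$ together with the $K$ relations $\sim_j$ on the rows. If $|S|\le z$, the array $\theta(S)$ has at most $z$ rows and $z^2$ columns. By~\eqref{eq:sigma}, there are then at most
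\[
(\sigma+1)^{z^3}2^{Kz^2}<e^W
\]
possibilities for $\mathcal A(S)$. By Lemma~\ref{lem:choice}, we can choose a guess for each type of $k$-set so that $\mathcal A(S)$ contains a chosen pair whenever $|S|\le z$ and $\mathcal A(S)$ has weight at least $W$.

By~\eqref{eq:rigid}, each $k$-set $X$ is the terminal set of at most one copy whose record is a chosen pair. When this copy exists, let $f(X)$ be its inner set. Proposition~\ref{prop:sharp} is now a consequence of the following lemma.

\begin{lemma}\label{lem:weight}
Every $P\subset M$ with $|P|\ge(\lambda+4)n^s$ has a subset $S$ with $|S|\le z$ such that $\mathcal A(S)$ has weight at least $W$.
\end{lemma}

\begin{proof}
For each color $j$, cut the intersection of $P$ with each $j$-class into \emph{$j$-blocks} of order $k^3$ and at most one smaller $j$-block. Every point lies in $K$ blocks, one of each color, and the total number of blocks is at most
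\begin{equation}\label{eq:blocks}
K\Big(n^s+\frac{|P|}{k^3}\Big)\le K|P|\Big(\frac1{\lambda+4}+\frac1{k^3}\Big).
\end{equation}
Form a multigraph $G$ on $P$ by joining any two points of a $j$-block with an edge of color $j$. The \emph{length} of an edge $uv$ is $\dist(u,v)$. Any two points are joined by fewer than $N$ edges and all degrees are less than $k^{13}$. Thus, the set $S(u)$ of points which can be reached from $u$ in at most $h$ steps has order at most $z$. It contains every copy which uses edges of $G$ and has $\phi(x_1)=u$. We will show that one of the sets $S(u)$ is as required.

Let $R(u)$ be the $\kappa$th largest of the diameters of the $K$ blocks containing $u$. Call an edge $uv$ \emph{short} if $\dist(u,v)<\min\{R(u),R(v)\}$. In each color, take a maximal matching of short edges, and let $H$ be the union of these matchings. Note that the edges of $H$ at any point have distinct colors.

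\medskip\noindent\emph{Case 1: $e(H)>h\kappa|P|$.}
We use a deletion argument familiar from the study of monotone paths in edge-ordered graphs (see, for example,~\cite{M}). Let $H_h=H$. To obtain $H_{a-1}$ from $H_a$, mark the $\kappa$ longest edges at each point, or all of them if there are fewer, and delete the marked edges. Then $H_0$ has an edge, and we let $u_0$ be one of its ends. Moreover, each end of an edge $e$ of $H_{a-1}$ lies in $\kappa$ edges of $H_a$ which are at least as long as $e$.

Put $\phi(x_1)=u_0$ and embed $T'$ from the root, using an edge of $H_a$ to reach each vertex at depth $a$, in such a way that lengths do not decrease along paths from the root. At each step, we have $\kappa$ candidate edges, all of different colors. At most $N$ repeat a color and at most $N^2$ lead to a used point, so at least $\kappa/2$ are available. For each inner vertex $y$, the last edge on the path from $u_0$ to $\phi(y)$ is short and is a longest edge of that path. Therefore,
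\begin{equation}\label{eq:near}
\dist(u_0,\phi(y))<R(\phi(y)).
\end{equation}

Now let $i\ge2$ and let $y$ be the neighbor of $x_i$. At least $\kappa$ blocks containing $\phi(y)$ have diameter at least $R(\phi(y))$, and each contains a point at distance at least $R(\phi(y))$ from $\phi(y)$. Picking one such point in each block, we again have at least $\kappa/2$ available edges of different colors for $e_i$. By~\eqref{eq:ultra} and~\eqref{eq:near}, each choice gives $\lead(u_0,\phi(x_i))=\lead(\phi(y),\phi(x_i))$, which is in the kernel of $L_{J(e_i)}$.

We obtain at least $(\kappa/2)^N$ copies in $S(u_0)$. They have different colorings, and hence different records, and in each record the guess is aligned with the type. By~\eqref{eq:mu} and $s\le k$, the weight of $\mathcal A(S(u_0))$ is at least
\[
\frac{(\kappa/2)^N}{2\,k!N^kK^s}\ge\frac{k^{8N-2k-10s}}{2^{N+k+1}}\ge\frac{k^{4k-8}}{8^k}\ge W.
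\]

\medskip\noindent\emph{Case 2: $e(H)\le h\kappa|P|$.}
From each block $B$, remove the points covered by the matching of its color and the points $u$ with $R(u)<\diam B$. Let $c_B$ be the number of points left. Each point is removed from fewer than $\kappa$ blocks for the second reason, so
\[
(1-\eta)K|P|\le\sum_Bc_B\le K|P|,\qquad\text{where }\eta=(2h+1)/k^2.
\]
By the maximality of the matchings, any two points $u,v$ left in $B$ satisfy
\[
\min\{R(u),R(v)\}\le\dist(u,v)\le\diam B\le\min\{R(u),R(v)\},
\]
so equality holds throughout. If $c_B>0$, remove one more point, with $R$ as large as possible. The set $B'$ that remains satisfies
\begin{equation}\label{eq:flat}
\dist(u,v)=R(u)=R(v)\quad\text{for all distinct }u,v\in B'.
\end{equation}

Let $G'\subset G$ be the union of the cliques on the sets $B'$, each in its own color. By the Cauchy--Schwarz inequality and~\eqref{eq:blocks},
\[
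2e(G')\ge\sum_B(c_B^2-3c_B)\ge K|P|\bigg(\frac{(1-\eta)^2}{(\lambda+4)^{-1}+k^{-3}}-3\bigg)\ge\lambda K|P|,
\]
where the last step uses $\lambda\le k$ and $\eta=o(1/k)$. Repeatedly deleting points of degree less than $\lambda K/2$, we reach a nonempty subgraph $G''$, with vertex set $U$, whose average degree is $\bar d\ge\lambda K$ and whose minimum degree is at least $K/2$.

We count copies in $G''$ by the standard entropy argument for tree homomorphisms (see, for example,~\cite{KR}). Choose $\phi(x_1)$ from the distribution $\nu(u)=\deg(u)/(\bar d|U|)$. Then, working from the root, send each edge of $T$ to a uniformly random edge at the image of its parent end. Every $\phi(v)$ has distribution $\nu$. By convexity, $\Lambda=\sum_u\nu(u)\log\deg(u)$ is at least $\log\bar d$, so the entropy of the outcome is
\[
\big(\log(\bar d|U|)-\Lambda\big)+N\Lambda\ge\log|U|+N\log(\lambda K).
\]
The outcome is a copy unless a color or a point is repeated. This happens with probability $\varepsilon\le N(Nk^3+N^2)/(K/2)=O(k^{-5})$. There are at most $|U|k^{13N}$ outcomes in all. If $Z|U|$ of them are copies, the entropy is therefore at most
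\[
1+\log|U|+(1-\varepsilon)\log Z+13\varepsilon N\log k.
\]
It follows that $(1-\varepsilon)\log Z\ge N\log(\lambda K)-2>0$, so $Z\ge(\lambda K)^N/4$. Hence, for some $u_0\in U$, at least $(\lambda K)^N/4$ copies in $G''$ have $\phi(x_1)=u_0$.

We claim that these copies have distinct records. By~\eqref{eq:flat}, all of their edges have length $\tau=R(u_0)$. Consider one such copy, with terminal set $X$. If all points of $X$ had the same letter in position $\tau$, then, subtracting this letter and applying Lemma~\ref{lem:linear}(b), so would all points of the copy. This is impossible, so $\diam X=\tau$ and the last column of $\theta(X)$ comes from position $\tau$. The record thus gives $J$ and the letter of each $\phi(x_i)$ in position $\tau$. By Lemma~\ref{lem:linear}(b), it determines the letter of every $\phi(v)$ in that position. We can now recover $\phi$ one vertex at a time, starting from $u_0$. If $v$ has parent $w$, then $\phi(v)$ lies in the set $B'$ of color $J(wv)$ which contains $\phi(w)$, and by~\eqref{eq:flat} the points of this set have distinct letters in position $\tau$. This proves the claim.

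By~\eqref{eq:mu}, the weight of $\mathcal A(S(u_0))$ is at least
\[
\frac{(\lambda K)^N}{4}\cdot\frac1{2\,k!K^N}=\frac{\lambda^N}{8\,k!}=W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k_0$ be an absolute constant such that Proposition~\ref{prop:sharp} holds for $k\ge k_0$. For $k<k_0$, we only need to show that $\alpha(m,k,s)=O(m^{s/N})$. When $k=2$, this is~\eqref{eq:two}. When $3\le k<k_0$, it follows from Proposition~\ref{prop:order}, Lemma~\ref{lem:round} and monotonicity, since the values $m<Q^N$ are bounded.

Suppose then that $k\ge k_0$ and $K=k^{10}$. If $m<Q^N$, then $\ln m\le N^3\ln K$, so $(\ln m)^{1/N}=1+O(\frac{\log k}k)$ and Lemma~\ref{lem:small} gives the result. If $m\ge Q^N$, then Proposition~\ref{prop:sharp}, Lemma~\ref{lem:round} and monotonicity give
\[
\alpha(m,k,s)\le\big(1+O(1/k)\big)\Big(1+\frac4\lambda\Big)(8W)^{1/N}(k!\,m^s)^{1/N}.
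\]
Since $(8W)^{1/N}=1+O(\frac{\log k\,\log 2s}{k})$ and $\lambda\ge(k!)^{1/N}\ge k^{k/N}/e$, this is the required bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, \emph{J. Eur. Math. Soc.} \textbf{20} (2018), 1747--1757.

\bibitem{C} Y. Caro, Extremal problems concerning transformations of the edges of the complete hypergraphs, \emph{J. Graph Theory} \textbf{11} (1987), 25--37.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Short proofs of some extremal results II, \emph{J. Combin. Theory Ser. B} \textbf{121} (2016), 173--196.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, On the structure of set-mappings, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{9} (1958), 111--131.

\bibitem{F} Z. F\"uredi, Maximal independent subsets in Steiner systems and in planar sets, \emph{SIAM J. Discrete Math.} \textbf{4} (1991), 196--199.

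\bibitem{GJS} L. Gishboliner, Z. Jin and B. Sudakov, Set mappings for general graphs, arXiv:2601.00766.

\bibitem{KR} S. Kopparty and B. Rossman, The homomorphism domination exponent, \emph{European J. Combin.} \textbf{32} (2011), 1097--1114.

\bibitem{M} K. G. Milans, Monotone paths in dense edge-ordered graphs, \emph{J. Comb.} \textbf{8} (2017), 423--437.

\bibitem{NW} C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, \emph{J. London Math. Soc.} \textbf{39} (1964), 12.

\bibitem{S} J. Spencer, Tur\'an's theorem for $k$-graphs, \emph{Discrete Math.} \textbf{2} (1972), 183--186.

\bibitem{Y} Z. Yang, Sharp bounds for edge mappings of graphs, arXiv:2611.01577.

\end{thebibliography}

\end{document}
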